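\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{conj}{Conjecture}
\newtheorem{theo}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\kb}{\overline{k}}
\newcommand{\hh}{\widehat{h}_L}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Density of points of small height: a $p$-adic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ratazzi's density theorem: if an irreducible
subvariety $V$ of an abelian variety lies in no proper algebraic subgroup, then
its points that lie in no proper algebraic subgroup and have height at most
$\hh(V)/\deg_L V+\varepsilon$ are Zariski dense. The points to be avoided are
$p$-adically nowhere dense, so a linear section of bounded height misses them
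all. No transcendence estimate and no counting of subgroups is needed.

\medskip
\noindent\textit{Keywords:} abelian varieties, normalised height, $p$-adic
logarithm.
\end{abstract}

\section{Introduction}

Philippon \cite{Ph} and Zhang \cite{Zh} extended the N\'eron--Tate height from
the points of an abelian variety to its subvarieties. This normalised height
vanishes on torsion subvarieties, and one would like to know how small it can
be on the others. The expected answer comes from a problem of David and
Philippon \cite{DP}. We give it as formulated in \cite{Ra}.

\begin{conj}[David--Philippon]\label{conj}
For an abelian variety $A$ over a number field $k$ and a symmetric ample line
bundle $L$ on $A$, there is $c>0$ such that
\[
\frac{\hh(V)}{\deg_L V}\geq c\,(\deg_L V)^{-1/(s-\dim V)}
\]
whenever $V\subset A$ is $k$-irreducible and is not a union of torsion
subvarieties. Here $s$ denotes the dimension of the algebraic subgroup
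generated by $V$.
\end{conj}

Ratazzi \cite{Ra} reduced this conjecture to the abelian Lehmer problem of
David and Hindry \cite{DH}, and so proved it up to a logarithmic factor in the
CM case. The reduction rests on the density statement recalled below as
Theorem~\ref{main}, whose analogue for tori is due to Amoroso and David
\cite{AD}. Ratazzi's proof, the only earlier one known to us, follows their
plan. It constructs small points of controlled degree
\cite[Proposition~2.1]{AD}. It then bounds the torsion subvarieties that could
contain such a point, using Masser's transcendence estimates \cite{Ma}, results
of Bertrand \cite{Be}, and a count of abelian subvarieties by the geometry of
numbers.

We replace these estimates by a topological observation: the points of $V$
lying in proper algebraic subgroups are nowhere dense over $\overline{\Q}_p$.
The strategy of avoiding countably many subvarieties in this way is taken from
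Maulik and Poonen \cite{MP}, who applied it to the jumping locus of the Picard
number. Lemma~\ref{series} is a form of their result on power series
\cite[\S5]{MP}, and we prove it directly. The use of $p$-adic logarithms to
detect subgroups goes back to Chabauty and Coleman; see \cite{Co}, and \cite{Do}
for intersections with subgroups of a torus. Producing small points by cutting
with hypersurfaces, and removing an additive constant by a limit in the manner
of Tate, are standard devices, already present in \cite{AD} and \cite{Ra}. Here
hyperplanes will suffice.

\subsection{Degree and height}

Let $k$ be a number field. We write $h$ for the absolute logarithmic Weil height
on $\kb$ and on $\PP^n(\kb)$. The height of a nonzero polynomial is the
projective height of its vector of coefficients. Gelfond's inequality
\cite[Theorem~1.6.13]{BG} says that if $P=P_1\cdots P_r\neq0$, and if $e$ is the
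sum of the partial degrees of $P$, then
\begin{equation}\label{gelfond}
h(P_1)+\cdots+h(P_r)\leq h(P)+e\log2.
\end{equation}

\begin{defi}
Let $X\subset\PP^n$ be an irreducible closed subvariety over $\kb$, of
dimension $d$ and degree $D$. Its \emph{Chow form} $R_X(u_0,\ldots,u_d)$ is the
irreducible polynomial in the coefficients of $d+1$ linear forms $u_i$ that
vanishes exactly when these forms have a common zero on $X$. It is homogeneous
of degree $D$ in each $u_i$. We put $h(X)=h(R_X)$.
\end{defi}

Let $A/k$ be an abelian variety of dimension $g$, embedded in $\PP^n$ by a
symmetric very ample line bundle $L$. The N\'eron--Tate height satisfies
\begin{equation}\label{NT}
\hh([m]x)=m^2\,\hh(x),\qquad |\hh(x)-h(x)|\leq c_0
\qquad(x\in A(\kb)),
\end{equation}
where $c_0$ depends only on $A$ and its embedding.

\begin{defi}
The \emph{normalised height} \cite{Ph,Zh} of an irreducible subvariety
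$X\subset A$ over $\kb$ is given by
\begin{equation}\label{limit}
\frac{\hh(X)}{\deg_L X}
=\lim_{m\to\infty}\frac{h([m]X)}{m^2\deg_L([m]X)}.
\end{equation}
For an irreducible subvariety over a finite extension of $k$, degree and
normalised height are summed over the geometric components.
\end{defi}

\begin{rem}
The limit is usually written with Philippon's height or with that of Bost,
Gillet and Soul\'e. These differ from $h(X)$ by at most $c(n)\deg X$, because
they only change the way $R_X$ is measured at the archimedean places (see
\cite[\S4.3]{BGS}). The limit is therefore the same, and $\hh$ is the height
used in \cite{Ra}.
\end{rem}

\begin{defi}
A \emph{proper torsion subvariety} of $A$ is a translate of an abelian
subvariety $B\neq A$ by a torsion point, both taken over $\kb$.
\end{defi}

\subsection{Results}

With $A$ and $L$ as above, we prove \cite[Th\'eor\`eme~1]{Ra} in full.

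\begin{theo}[Ratazzi]\label{main}
Let $K$ be a finite extension of $k$ and let $V$ be a $K$-irreducible
subvariety of $A$. Assume that no finite union of proper torsion subvarieties
contains $V$, and let $\varepsilon>0$. Then $V$ has a Zariski dense set of
points $x\in V(\kb)$ that have infinite order modulo every proper abelian
subvariety of $A$ and satisfy
\[
\hh(x)\leq\frac{\hh(V)}{\deg_L V}+\varepsilon.
\]
\end{theo}

\begin{rem}
The case of a symmetric ample $L$ follows by passing to $L^{\otimes3}$, which
multiplies both $\hh(x)$ and $\hh(V)/\deg_LV$ by $3$. The applications to
Conjecture~\ref{conj} use only the statement of the theorem, and we refer to
\cite{Ra} for them.
\end{rem}

Section~\ref{sec:key} shows that the unwanted points are nowhere dense.
Section~\ref{sec:bound} finds a point outside any nowhere dense set, with the
required height up to an additive constant. Section~\ref{sec:proof} removes the
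constant.

\section{The key proposition}\label{sec:key}

Fix any prime $p$, put $C=\overline{\Q}_p$, and fix an embedding $\kb\subset C$.
Its image is dense. For a finite extension $F\subset C$ of $\Q_p$, let
$F\langle T\rangle$ be the ring of power series over $F$ in $T_1,\ldots,T_d$
whose coefficients tend to $0$. These series converge on the polydisc
$\Delta=\{t\in C^d:\max_j|t_j|\leq1\}$.

Let $X$ be an irreducible variety over $\kb$ of dimension $d\geq1$. We denote by
$X^\circ$ the set of its smooth $C$-points, with the $p$-adic topology. If $X$
and $x_0\in X^\circ$ are defined over $F$, the implicit function theorem gives a
\emph{chart} at $x_0$. This is a homeomorphism $\gamma$ from $\Delta$ onto an
open subset of $X^\circ$, with $\gamma(0)=x_0$ and with affine coordinates in
$F\langle T\rangle$. We can shrink a chart at will, replacing $\gamma(t)$ by
$\gamma(p^Nt)$.

\begin{defi}
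A subset $S$ of $X(C)$ is \emph{negligible} if $S\cap X^\circ$ is nowhere dense
in $X^\circ$.
\end{defi}

A finite union of negligible sets is negligible. So is a proper Zariski closed
subset of $X$, since a nonzero function regular at a smooth point has a nonzero
Taylor series there.

\begin{defi}
A point of $A(C)$, or a subvariety of $A$, is \emph{degenerate} if it lies in
the kernel of a nonzero element of $\operatorname{End}(A_{\kb})$.
\end{defi}

\begin{propo}\label{key}
Let $X\subset A$ be a non-degenerate irreducible subvariety over $\kb$, of
dimension $d\geq1$. Then the set of degenerate points of $X(C)$ is negligible.
\end{propo}

Over $\mathbb{C}$ this would be false, as torsion points are dense in
$A(\mathbb{C})$. The next lemma accounts for the difference.

\begin{lemma}[Maulik--Poonen]\label{series}
Let $E$ be a finite-dimensional $F$-subspace of $F\langle T\rangle$. There is a
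nonempty open set $U\subset\Delta$ in which no nonzero element of $E$ has a
zero.
\end{lemma}

\begin{proof}
Give $E$ the norm $\|\sum_\nu c_\nu T^\nu\|=\max_\nu|c_\nu|$. Its unit sphere
$\Sigma$ is compact, because $F$ is locally compact, and every nonzero element
of $E$ has a scalar multiple in $\Sigma$.

For $\varphi=\sum c_\nu T^\nu\in\Sigma$ and $\rho\in(0,\frac12)^d$, call the
pair $(\varphi,\rho)$ \emph{good} if one of the real numbers $|c_\nu|\rho^\nu$
is strictly larger than all the others. These numbers depend continuously on
$(\varphi,\rho)$ and are at most $2^{-(\nu_1+\cdots+\nu_d)}$. Near a good pair
only finitely many of them can therefore compete for the maximum, so the good
pairs form an open set.

Choose $r\in(0,\frac12)^d$ with $\log p,\log r_1,\ldots,\log r_d$ linearly
independent over $\Q$. For each $\varphi\in\Sigma$ the nonzero numbers
$|c_\nu|r^\nu$ are pairwise distinct, so $(\varphi,r)$ is good. By compactness,
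$r$ has an open neighbourhood $W$ such that every pair in $\Sigma\times W$ is
good. Put
\[
U=\{t\in\Delta:(|t_1|,\ldots,|t_d|)\in W\}.
\]
This set is open, and it is nonempty since $|C^\times|=p^{\Q}$ is dense in
$\mathbb{R}_{>0}$. For $t\in U$ and $\varphi\in\Sigma$, one term of the series
$\varphi(t)$ strictly dominates the others. Hence $\varphi(t)\neq0$.
\end{proof}

We recall the standard properties of the $p$-adic logarithm
\cite[Chapter~III, \S7.6]{Bo}, \cite{Za}. After the choice of a $k$-basis of the
Lie algebra of $A$, it is a homomorphism $\log_A:A(C)\to C^g$. It maps $A(F)$
into $F^g$ when $F\supset k$. On a neighbourhood of $0$ it is injective, and it
is given by convergent power series over $k$ in $k$-rational local parameters.
Finally, $\log_A f(x)=df\cdot\log_A x$ for every endomorphism $f$, where $df$ is
the matrix of the differential of $f$ at $0$.

\begin{proof}[Proof of Proposition~\ref{key}]
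Let $\Omega\subset X^\circ$ be open and nonempty. We must find a nonempty open
subset of $\Omega$ containing no degenerate point. Take $x_0\in\Omega$, and a
finite extension $F\supset k$ of $\Q_p$ over which $X$, $x_0$ and all
endomorphisms of $A_{\kb}$ are defined. This is possible because
$\operatorname{End}(A_{\kb})$ is a finitely generated group. For a small enough
chart $\gamma:\Delta\to\Omega$ at $x_0$, we have
\[
\log_A\gamma(t)=\log_A x_0+\log_A(\gamma(t)-x_0)
=(\ell_1(t),\ldots,\ell_g(t))
\]
with $\ell_j\in F\langle T\rangle$. Let $E$ be the $F$-span of the $\ell_j$, and
let $U$ be given by Lemma~\ref{series}.

Suppose that $f(\gamma(t))=0$ for some $t\in U$ and some endomorphism $f$. The
entries of $df$ lie in $F$, so the coordinates of
$\log_A\circ f\circ\gamma=df\cdot(\ell_1,\ldots,\ell_g)$ belong to $E$. They
vanish at $t$, hence identically. Since $\log_A$ is injective near $0$, it
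follows that $f\circ\gamma=0$ on a neighbourhood of $t$. The Zariski closed set
$X\cap\ker f$ is thus not negligible, so it equals $X$. As $X$ is
non-degenerate, $f=0$. Therefore $\gamma(U)$ contains no degenerate point.
\end{proof}

\section{An upper bound for the height}\label{sec:bound}

We first provide coefficients for our linear sections.

\begin{lemma}\label{dense}
The algebraic numbers of height at most $1$ in the disc $\{z\in C:|z|<1\}$ are
dense in that disc.
\end{lemma}

\begin{proof}
It suffices to approximate a given $\alpha\in\kb$ with $|\alpha|<1$. For
$N\geq2$, the roots of $T^N-T+\alpha$ have product $\pm\alpha$, so one of them,
say $\beta$, satisfies $|\beta|<1$. From $\alpha=\beta(1-\beta^{N-1})$ we get
$|\beta|=|\alpha|$. The relation $\beta^N=\beta-\alpha$ now gives
\[
|\beta-\alpha|=|\alpha|^N
\qquad\text{and}\qquad
N\,h(\beta)\leq h(\beta)+h(\alpha)+\log2.
\]
Thus $\beta\to\alpha$ and $h(\beta)\to0$ as $N\to\infty$.
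\end{proof}

\begin{lemma}\label{bound}
Let $X\subset\PP^n$ be an irreducible closed subvariety over $\kb$, of
dimension $d\geq1$ and degree $D$, and let $S\subset X(C)$ be negligible. There
is a point $x\in X(\kb)\setminus S$ with
\[
h(x)\leq\frac{h(X)}{D}+2(n+1)^2.
\]
\end{lemma}

\begin{proof}
We choose a linear section of $X$ that misses $S$, and then bound the average
height of its points.

Let $M$ be the affine space of $d\times(n+1)$ matrices. For $a\in M$, put
$X_a=\{x\in X:ax=0\}$. By Bertini's theorem there is a dense Zariski open set
$M'\subset M$ such that, for $a\in M'$, the section $X_a$ is transversal and
consists of $D$ distinct smooth points of $X$. Fix $a^0\in M'(C)$ with all
entries of absolute value less than $1$, and consider
\[
I=\{(x,a)\in X^\circ\times M(C):ax=0\}.
\]
The projection $I\to X^\circ$ is a vector bundle, so it is an open map. By
transversality and the implicit function theorem, the projection $I\to M(C)$ is
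a local homeomorphism at each of the $D$ points above $a^0$. Composing its local
inverses with $I\to X^\circ$, we obtain an open neighbourhood $U\subset M'(C)$
of $a^0$ and continuous open maps $x_1,\ldots,x_D:U\to X^\circ$ such that
\[
X_a=\{x_1(a),\ldots,x_D(a)\}\qquad(a\in U).
\]
The inverse image of a nowhere dense set under a continuous open map is nowhere
dense. Hence $\bigcup_i x_i^{-1}(S)$ is nowhere dense in $U$. By
Lemma~\ref{dense}, some $a\in U$ outside this union has algebraic entries of
height at most $1$. The points $x_i=x_i(a)$ then lie outside $S$. They are
algebraic, because $X_a$ is finite and defined over $\kb$.

Let $a_1,\ldots,a_d$ be the rows of $a$, and put $P(u)=R_X(u,a_1,\ldots,a_d)$.
This is a form of degree $D$ whose zero set is the union of the $D$ distinct
hyperplanes $u\cdot x_i=0$. So $P$ is a nonzero constant times
$\prod_i(u\cdot x_i)$, and (\ref{gelfond}) gives
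\[
\sum_{i=1}^D h(x_i)\leq h(P)+(n+1)D\log2.
\]
Each coefficient of $P$ is a sum of at most $(n+1)^{dD}$ terms. Each term is a
coefficient of $R_X$ times a monomial of degree at most $D$ in each of the
$d(n+1)$ entries of $a$. The triangle inequality at every place therefore gives
\[
h(P)\leq h(X)+d(n+1)D+dD\log(n+1).
\]
Since $d\leq n$, we obtain $\sum_i h(x_i)\leq h(X)+2(n+1)^2D$. A point $x_i$ of
least height has the required property.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $X$ be an irreducible component of $V$ over $\kb$. The components are
conjugate over $K$, so $\hh(X)/\deg_L X=\hh(V)/\deg_L V$. Moreover, $X$ is
non-degenerate. Indeed, the kernel of a nonzero endomorphism is a finite union
of proper torsion subvarieties, and if it contained $X$, the union of its
finitely many conjugates would contain $V$.

A non-degenerate point $x$ has infinite order modulo every abelian subvariety
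$B\neq A$. For by Poincar\'e's reducibility theorem some nonzero endomorphism
$f$ vanishes on $B$, and if $[N]x\in B$ with $N\geq1$, then $Nf$ kills $x$.

It is thus enough, given a proper Zariski closed subset $Z$ of $X$, to find a
non-degenerate point $x\in X(\kb)\setminus Z$ with
$\hh(x)\leq\hh(X)/\deg_L X+\varepsilon$. If $X$ is a point, that point will do.
Assume that $\dim X\geq1$.

Let $m\geq1$ and put $Y=[m]X$. This variety is irreducible, and it is
non-degenerate, since an endomorphism $f$ that kills $Y$ has $mf(X)=0$. As $[m]$
is finite, $[m]Z$ is a proper closed subset of $Y$. By Proposition~\ref{key},
the union $S$ of $[m]Z$ and the degenerate points of $Y(C)$ is negligible in
$Y$. Let $y\in Y(\kb)\setminus S$ be given by Lemma~\ref{bound}, and write
$y=[m]x$ with $x\in X(\kb)$. Then $x\notin Z$. Also $x$ is non-degenerate,
because an endomorphism that kills $x$ kills $y$. By (\ref{NT}),
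\[
\hh(x)=\frac{\hh(y)}{m^2}
\leq\frac{h([m]X)}{m^2\deg_L([m]X)}+\frac{2(n+1)^2+c_0}{m^2}.
\]
By (\ref{limit}), the right-hand side tends to $\hh(X)/\deg_L X$ as
$m\to\infty$. Taking $m$ large enough proves the theorem. \qed

\end{document}
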